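\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Minimum-depth syndrome extraction\\ for product QLDPC codes with odd-degree factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Quantum low-density parity-check (QLDPC) codes need shallow syndrome extraction circuits to deliver their savings in overhead. For a product of two classical codes with maximum degrees $\Delta_1$ and $\Delta_2$, a round with one CNOT gate per Tanner edge takes at least $\Delta=\Delta_1+\Delta_2$ layers. The best known general construction meets this bound unless both degrees are odd, in which case it takes $\Delta+1$ layers. In this work, we prove that the extra layer can be removed for one large class of codes and is necessary for another. We construct circuits of depth $\Delta$ whenever the column weights of one factor are sufficiently smaller than its maximum row weight, for any second factor and any lift. We also prove that no circuit of depth $\Delta$ exists if all degrees in each factor are within one of its odd maximum and every $X$-type check shares at most two qubits with every $Z$-type check. These results determine the minimum depth for all hypergraph products and monomial lifted products of biregular codes with column weight at most four. In particular, lifted product codes with $3\times5$ base matrices have minimum depth 10, compared with 12 layers in \texttt{QUITS} and 11 in the best later construction. The weight-six balanced product cyclic codes have minimum depth 7 at every code size.
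\end{abstract}

\section{Introduction}

A quantum error-correcting code protects information only as well as the circuit that measures its checks. Under circuit-level noise, each layer of that circuit exposes all qubits to errors, including the idle ones. The number of CNOT layers in a round, called the \textit{syndrome extraction depth} $d_c$, is therefore a basic cost of a QLDPC code. It is at least the maximum degree $\Delta$ of the Tanner graph.

Codes built from a product of two classical codes~\cite{tillich,panteleev,breuckmann} allow structured schedules. Tremblay, Delfosse, and Beverland introduced the cardinal circuit for hypergraph product (HGP) codes~\cite{tremblay}. In their simulator \texttt{QUITS}, Kang et al.\ improved this circuit and extended it to quasi-cyclic lifted product (QLP) and balanced product cyclic (BPC) codes~\cite{kang}. They obtained $d_c=8$ or $12$ for HGP codes with $\Delta=8$, $d_c=12$ for QLP codes with $\Delta=10$, and $d_c=8$ for BPC codes with $\Delta=6$.

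Recently, Nguyen, Rimbach-Russ, and Bosco gave a \textit{sandwich circuit} for these families~\cite{nguyen}. If the two factors have maximum degrees $\Delta_1$ and $\Delta_2$, so that $\Delta=\Delta_1+\Delta_2$, its depth is
\begin{equation}\label{eq:sandwich}
d_c=\begin{cases}\Delta & \text{if $\Delta_1$ or $\Delta_2$ is even},\\ \Delta+1&\text{if both are odd}.\end{cases}
\end{equation}
See Refs.~\cite{bravyi,aydin} for earlier circuits for two-block codes. The odd case includes both the QLP and the BPC codes of Ref.~\cite{kang}, and the evidence about it comes from constraint solvers applied to individual codes. Zhang et al.\ excluded depth 6 for specific bivariate bicycle codes~\cite{zhang}, which Ref.~\cite{nguyen} cites as suggesting that $\Delta+1$ is the true minimum. Durazo Rocha et al.\ then found several two-block codes with odd weights that do admit depth $\Delta$~\cite{durazo}.

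This work gives general theorems in both directions.

First, we remove the extra layer when one factor has sufficiently different row and column weights (Theorem~\ref{thm:upper}). This covers, for example, every product in which one factor is $(3,5)$-, $(3,7)$-, $(4,7)$-, or $(5,9)$-regular. For the QLP codes of Refs.~\cite{xu,kang}, it gives an explicit circuit with the optimal depth 10.

Second, we prove that the extra layer is necessary when both factors are regular or nearly regular and checks of opposite types share at most two qubits (Theorem~\ref{thm:lower}). The proof is a counting argument that holds for all odd degrees and all code sizes, and it assumes no symmetry of the schedule. It shows that depth 7 is optimal for the BPC codes. It also gives a computer-free proof of the corresponding result for bivariate bicycle codes.

The remaining sections proceed as follows. Section~\ref{sec:background} fixes the circuit model, and Sec.~\ref{sec:codes} describes the three code families in a common notation. We construct the circuits in Sec.~\ref{sec:circuits} and prove the lower bound in Sec.~\ref{sec:depth}. Section~\ref{sec:results} applies the theorems to specific codes, and Sec.~\ref{sec:outlook} states what remains open.

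\section{Background}\label{sec:background}

We consider a Calderbank-Shor-Steane code with fixed parity check matrices $H_X$ and $H_Z$, and use the circuit model of Refs.~\cite{kang,nguyen,zhang,durazo}. Each check has one \textit{syndrome qubit}, and each edge of the Tanner graph is one CNOT gate. An $X$-type syndrome qubit starts in $|+\rangle$, controls its gates, and is measured in the $X$ basis. A $Z$-type syndrome qubit starts in $|0\rangle$, is the target of its gates, and is measured in the $Z$ basis. A \textit{schedule} assigns a layer $t(f)$ to each edge $f$, such that edges with a common vertex receive different layers.

For the $i$th $X$-type check and the $j$th $Z$-type check, let $\Omega_{ij}$ be the number of shared data qubits on which the $X$-type check acts first. A schedule is \textit{valid} if
\begin{equation}\label{eq:valid}
\Omega_{ij}\equiv0 \pmod 2\qquad\text{for all }i,j.
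\end{equation}
This standard criterion~\cite{nguyen,zhang} can be seen in the computational basis. If the data qubits hold $\mathbf x$ and the $X$-type syndrome qubits hold $\mathbf a$, the gates map the data to $\mathbf x+H_X^T\mathbf a$ and write $(H_Z\mathbf x)_j+\sum_i\Omega_{ij}a_i$ on the $j$th $Z$-type syndrome qubit. Under Eq.~\eqref{eq:valid}, this is the same as extracting all $Z$-type checks and then all $X$-type checks. Otherwise, some $Z$-type outcome is uniformly random even without noise. We write $d_c^*$ for the minimum depth of a valid schedule.

We use K\H{o}nig's theorem~\cite{konig}: the edges of a bipartite multigraph with maximum degree at most $m$ can be partitioned into $m$ matchings, in polynomial time. Such a partition is a \textit{proper edge coloring}. We also use the following well-known consequence~\cite{dewerra}.

\begin{lemma}\label{lem:balanced}
For any $m\geq1$, the edges of a bipartite multigraph can be partitioned into $m$ classes such that each vertex $w$ meets at most $\lceil \deg(w)/m\rceil$ edges of each class.
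\end{lemma}

\begin{proof}
Split each vertex $w$ into $\lceil \deg(w)/m\rceil$ vertices of degree at most $m$, and apply K\H{o}nig's theorem.
\end{proof}

\section{QLDPC codes}\label{sec:codes}

For $\alpha=1,2$, let the \textit{protograph} $G_\alpha$ be a finite bipartite multigraph with check nodes $C_\alpha$, bit nodes $V_\alpha$, and maximum degree $\Delta_\alpha\geq1$. A \textit{lift} assigns a permutation $\pi_e$ of $[l]=\{1,\dots,l\}$ to each edge $e$. Every permutation of $G_1$ must commute with every permutation of $G_2$, and the permutations of two parallel edges must differ at every point.

The Tanner graph of the resulting \textit{product code} has vertices $(w_1,w_2,s)$, where $w_\alpha$ is a node of $G_\alpha$ and $s\in[l]$. The vertices $(v_1,v_2,s)$ and $(c_1,c_2,s)$ are data qubits, $(c_1,v_2,s)$ are $X$-type checks, and $(v_1,c_2,s)$ are $Z$-type checks, with $c_\alpha\in C_\alpha$ and $v_\alpha\in V_\alpha$. Protograph edges $e_1=c_1v_1$ and $e_2=c_2v_2$ give the edges
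\begin{equation}
\begin{aligned}
\text{horizontal, of type }(e_1,w_2):&\quad (c_1,w_2,s)\sim(v_1,w_2,\pi_{e_1}s),\\
\text{vertical, of type }(w_1,e_2):&\quad (w_1,c_2,s)\sim(w_1,v_2,\pi_{e_2}s).
\end{aligned}
\end{equation}
The vertex $(w_1,w_2,s)$ has $\deg(w_1)$ horizontal and $\deg(w_2)$ vertical edges. Hence
\begin{equation}\label{eq:degree}
d_c^*\geq\Delta=\Delta_1+\Delta_2 .
\end{equation}

Each triple $(e_1,e_2,s)$ defines a \textit{square} with corners
\[
(c_1,c_2,s),\quad (v_1,c_2,\pi_{e_1}s),\quad (v_1,v_2,\pi_{e_1}\pi_{e_2}s),\quad (c_1,v_2,\pi_{e_2}s).
\]
A horizontal and a vertical edge that meet at a vertex determine $e_1$, $e_2$, and $s$, so they lie in exactly one square. At a data qubit, the edges to $X$-type checks have one orientation and the edges to $Z$-type checks have the other. The qubits shared by two checks of opposite types therefore come in disjoint pairs, one pair for each square containing both checks. We say that the code has \textit{simple overlaps} if any two such checks share at most two qubits.

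In a square, the edge to the $X$-type check is horizontal at one data corner and vertical at the other. The square thus contributes an even number to $\Omega_{ij}$ if and only if it obeys the following rule.
\begin{quote}
\textbf{Square rule.} The horizontal gate precedes the vertical gate at exactly one of the two data corners.
\end{quote}
This rule also underlies the cardinal and sandwich circuits~\cite{tremblay,kang,nguyen}. A schedule that obeys it on every square is valid. For codes with simple overlaps, the converse holds as well.

\subsection{Hypergraph product (HGP) codes}

An HGP code~\cite{tillich} has $l=1$, and its protographs are the Tanner graphs of two classical codes. These graphs have no parallel edges. Two checks of opposite types then determine $e_1$ and $e_2$ and lie in at most one common square, so the overlaps are simple. The codes HGP225, HGP625, and HGP900 of Ref.~\cite{kang} have $(3,4)$-regular factors, meaning column weight 3 and row weight 4.

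\subsection{Quasi-cyclic lifted product (QLP) codes}

For a QLP code~\cite{panteleev}, $G_\alpha$ has one edge for each monomial in the $\alpha$th base matrix, and $\pi_e$ is the corresponding cyclic shift. If each entry is a monomial or zero, there are again no parallel edges, and the overlaps are simple. The codes of Refs.~\cite{xu,kang} have $3\times5$ monomial base matrices, so both protographs are the complete bipartite graph $K_{3,5}$.

\subsection{Balanced product cyclic (BPC) codes}\label{sec:bpc}

For a weight-six BPC code~\cite{tiew}, we identify $[l]$ with the abelian group $\Gamma$ of order $9q$ generated by $x$ and $y$ with $x^{3q}=1$ and $x^3=y^3$. Each protograph consists of three parallel edges. Their permutations are multiplication by the terms of the trinomials $p_1(x)$ and $p_2(y)$, respectively.

Two squares share both of their check corners precisely when a ratio of two distinct terms of $p_1(x)$ equals a ratio of two distinct terms of $p_2(y)$. The $[[18q,8,\leq2q]]$ family is built from the cyclic code with check polynomial $1+x+x^2$, and throughout we take a BPC code to have $p_1$ divisible by $1+x+x^2$. Evaluating $p_1$ at a primitive cube root of unity in $\mathbb F_4$ shows that its three exponents are distinct modulo 3. The homomorphism $\Gamma\to\mathbb Z_3$ with $x\mapsto1$ and $y\mapsto0$ is then nonzero on each ratio from $p_1$ and zero on each ratio from $p_2$. Thus these codes have simple overlaps for every $q$.

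\section{Syndrome extraction circuits}\label{sec:circuits}

This section constructs circuits that meet Eq.~\eqref{eq:degree} in the odd case.

\begin{theorem}\label{thm:upper}
Let $\Delta_1$ and $\Delta_2$ be odd, and let all nodes on one side of $G_1$ have degree at most an integer $a$. Suppose that either
\begin{enumerate}
\item[(i)] $a\leq\min\{\Delta_1-2,\ (\Delta_1+1)/2\}$, or
\item[(ii)] $G_1$ has no parallel edges and $a\leq\Delta_1-6\sqrt{\Delta_1}$.
\end{enumerate}
Then $d_c^*=\Delta_1+\Delta_2$ for every $G_2$ and every lift.
\end{theorem}

The square rule is symmetric in the two orientations, so the roles of $G_1$ and $G_2$ may be exchanged. We prove case (i) here. Case (ii) matters only at large degrees and is proved in Appx.~\ref{app:large}. We label the layers of a depth-$2m$ circuit by
\[
T_m=\{-m,\dots,-1,1,\dots,m\}
\]
in their natural order.

\subsection{Reduction to one protograph}

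We first isolate the scheduling problem for the product of a graph with a single edge. Let $G$ be a bipartite multigraph with sides $A$ and $B$. A \textit{ladder schedule} for $G$ on $T_m$ consists of a time $\tau(w)\in T_m$ for each node $w$ and two proper edge colorings $h_A,h_B$ with colors in $T_m$. For each edge $e=uv$ with $u\in A$ and $v\in B$, we require that
\begin{enumerate}
\item[(L1)] neither $h_A(e)$ nor $h_B(e)$ belongs to $\{\tau(u),\tau(v)\}$, and
\item[(L2)] exactly one of $h_A(e)<\tau(u)$ and $h_B(e)<\tau(v)$ holds.
\end{enumerate}
The definition is symmetric in $A$ and $B$, and a ladder schedule restricts to any subgraph. The next lemma adds pairs of mirrored outer layers, as in the sandwich circuit~\cite{nguyen}.

\begin{lemma}\label{lem:extend}
(a) Let $R$ be a set of edges of $G$ with maximum degree at most $2m'$. If $G-R$ has a ladder schedule on $T_m$, then $G$ has one on $T_{m+m'}$.

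(b) If $G_1$ has a ladder schedule on $T_m$ and $\Delta_2=2m'+1$, then every product code with protographs $G_1,G_2$ has a valid schedule on $T_{m+m'}$.
\end{lemma}

\begin{proof}
Let $O=T_{m+m'}\setminus T_m$ be the set of $2m'$ outer times. For $j\in O$, one of $j$ and $-j$ precedes all of $T_m$, and the other follows all of $T_m$.

(a) Color $R$ properly with $O$. For an edge of color $j$, set $h_A=j$ and $h_B=-j$. Since $\tau$ takes values in $T_m$, both (L1) and (L2) hold.

(b) Write $h_C,h_V$ for the colorings that belong to the sides $C_1,V_1$. Let $\beta$ be a proper edge coloring of $G_2$ with colors $\{0\}\cup O$. Assign times according to edge type:
\begin{equation}\label{eq:product}
\begin{aligned}
t(e_1,c_2)&=h_C(e_1), & t(e_1,v_2)&=h_V(e_1),\\
t(c_1,e_2)&=\tau(c_1), & t(v_1,e_2)&=\tau(v_1) &&\text{if }\beta(e_2)=0,\\
t(c_1,e_2)&=\beta(e_2), & t(v_1,e_2)&=-\beta(e_2) &&\text{if }\beta(e_2)\neq0 .
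\end{aligned}
\end{equation}
At $(w_1,w_2,s)$, the horizontal edges have distinct times in $T_m\setminus\{\tau(w_1)\}$, and the vertical edges have distinct times in $\{\tau(w_1)\}\cup O$. Hence $t$ is a schedule. For a square with $\beta(e_2)=0$, the square rule is (L2). In any other square, the vertical gate precedes all of $T_m$ at one data corner and follows all of $T_m$ at the other, so the rule holds again.
\end{proof}

Write $\Delta_1=2r+1$. By Lemma~\ref{lem:extend}(b), a ladder schedule for $G_1$ on $T_{r+1}$ gives depth $2(r+1)+(\Delta_2-1)=\Delta$. It remains to find such a schedule.

\subsection{The central layers}

Let $B$ be the side of $G_1$ with degrees at most $a$, and let $A$ be the other side. Mirrored layers handle edge colors in pairs, which leaves one matching $M$ when the degree is odd. To fit an edge of $M$ into the center, we move the time $\tau$ of its low-degree endpoint one step outward. The choice between an earlier and a later step is made so that all other edges can avoid the displaced times.

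\begin{proof}[Proof of Theorem~\ref{thm:upper}(i)]
Let $M$ be one color class of a proper $(2r+1)$-edge coloring of $G_1$. It covers every node of degree $2r+1$, so $G_1-M$ has maximum degree at most $2r$. Let $S$ be the set of nodes in $B$ covered by $M$.

If $r=1$, then $a=1$, and no edge of $G_1-M$ meets $S$. Set $\tau=2$ on $S$ and $\tau=-1$ elsewhere. Set $h_A=h_B=1$ on $M$. On $G_1-M$, let $h_A$ be a proper coloring with $\{-2,2\}$ and let $h_B=-h_A$. This is a ladder schedule on $T_2$. From now on, let $r\geq2$.

\textit{Step 1: Splitting the edges.} Since $a\leq r+1$, each node of $S$ has degree at most $r$ in $G_1-M$. Lemma~\ref{lem:balanced} partitions $G_1-M$ into $F_1,\dots,F_r$, where each $F_i$ has degree at most 2 everywhere and at most 1 on $S$. The union $F_3\cup\dots\cup F_r$ has maximum degree at most $2(r-2)$. By Lemma~\ref{lem:extend}(a), it suffices to find a ladder schedule for $M\cup F_1\cup F_2$ on $T_3$.

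\textit{Step 2: Choosing signs.} The components of $F_1$ and $F_2$ are paths and even cycles, and nodes of $S$ occur only as ends of paths. Form an auxiliary multigraph on $S$ by joining two distinct nodes whenever they are the ends of one path of $F_1$ or of $F_2$. This multigraph is a union of two matchings, so all its cycles are even. Choose $\epsilon:S\to\{-1,+1\}$ with opposite values on adjacent nodes.

\textit{Step 3: Coloring the components.} Fix $i\in\{1,2\}$ and $\eta\in\{-1,+1\}$. By Step 2, each component of $F_i$ contains at most one node $v\in S$ with $\epsilon(v)=\eta$. Color the component alternately with $3\eta$ and $2\eta$, starting with $3\eta$ at that node if it exists. This gives a proper coloring $\phi_i^\eta$ of $F_i$ such that
\begin{equation}\label{eq:avoid}
\phi_i^{\eta}(e)=3\eta\quad\text{whenever $e$ meets a node $v\in S$ with $\epsilon(v)=\eta$.}
\end{equation}

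\textit{Step 4: Assigning times.} For each $uv\in M$ with $v\in S$, set $\tau(u)=-\epsilon(v)$ and $\tau(v)=2\epsilon(v)$. Set $\tau=1$ on all other nodes, and let
\begin{equation}
(h_A(e),h_B(e))=\begin{cases}
(\epsilon(v),\,\epsilon(v)) & e=uv\in M,\\
(\phi_1^{+}(e),\,\phi_1^{-}(e)) & e\in F_1,\\
(\phi_2^{-}(e),\,\phi_2^{+}(e)) & e\in F_2 .
\end{cases}
\end{equation}
Both colorings are proper, because each uses disjoint sets of colors on $M$, $F_1$, and $F_2$.

For $e=uv\in M$, the common time $\epsilon(v)$ lies strictly between $\tau(u)$ and $\tau(v)$. This gives (L1) and (L2).

For $e\in F_1\cup F_2$, let $j$ be either of its two times and let $w$ be either endpoint. We claim that $j-\tau(w)$ is nonzero and has the sign of $j$. If $|\tau(w)|=1$, this follows from $|j|\geq2$. Otherwise $w\in S$ and $\tau(w)=2\epsilon(w)$. Then either $j$ has the opposite sign to $\tau(w)$, or $j=3\epsilon(w)$ by Eq.~\eqref{eq:avoid}. The claim holds in both cases. It implies (L1), and it implies (L2) because $h_A(e)$ and $h_B(e)$ have opposite signs.
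\end{proof}

The construction is deterministic and runs in time polynomial in the size of the protographs. The resulting assignment of layers does not depend on the lift.

\section{Syndrome extraction depth}\label{sec:depth}

We now show that the gap of at least two between $a$ and $\Delta_1$ in Theorem~\ref{thm:upper} cannot be reduced to one.

\begin{theorem}\label{thm:lower}
Consider a product code with simple overlaps. Suppose that, for $\alpha=1,2$, the degree $\Delta_\alpha$ is odd and every node of $G_\alpha$ has degree $\Delta_\alpha$ or $\Delta_\alpha-1$. Then $d_c^*=\Delta_1+\Delta_2+1$.
\end{theorem}

The proof records only whether each gate belongs to the first or the second half of the circuit.

\begin{proof}
The upper bound is Eq.~\eqref{eq:sandwich}. It also follows from Lemma~\ref{lem:extend}: apply part (a) with $m=1$ and with $R$ containing all edges of $G_1$, and then apply part (b).

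For the lower bound, suppose that a valid schedule $t$ of depth $\Delta$ exists. Since $\Delta$ is even, we may label its layers by $T_{\Delta/2}$. Let $\sigma(f)=\pm1$ be the sign of $t(f)$. For a vertex $w$ of the Tanner graph, let $\xi_1(w)$ and $\xi_2(w)$ be the sums of $\sigma$ over its horizontal and vertical edges, respectively.

Every horizontal-vertical pair of edges at a vertex lies in exactly one square. In a square with horizontal edges $f_1,f_1'$ and vertical edges $f_2,f_2'$, each of the four such pairs meets at one corner. Therefore
\begin{equation}\label{eq:count}
\sum_{w}\xi_1(w)\,\xi_2(w)=\sum_{\text{squares}}\bigl(\sigma(f_1)+\sigma(f_1')\bigr)\bigl(\sigma(f_2)+\sigma(f_2')\bigr),
\end{equation}
where $w$ runs over all data and syndrome qubits.

A term on the right is negative only if both horizontal gates lie in one half of the circuit and both vertical gates lie in the other. The horizontal gate would then come first at both data corners or at neither. This violates the square rule, which every valid schedule obeys when the overlaps are simple. Hence the right side of Eq.~\eqref{eq:count} is nonnegative.

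Now take $w=(w_1,w_2,s)$ and put $\delta_\alpha=\Delta_\alpha-\deg(w_\alpha)\in\{0,1\}$. The qubit $w$ is idle in exactly $\delta_1+\delta_2$ layers. The signs of all layers sum to zero, so
\begin{equation}\label{eq:idle}
|\xi_1(w)+\xi_2(w)|\leq\delta_1+\delta_2 .
\end{equation}
The number $\xi_\alpha(w)$ is a sum of $\Delta_\alpha-\delta_\alpha$ signs. It is odd if $\delta_\alpha=0$ and even if $\delta_\alpha=1$, so $|\xi_\alpha(w)|\geq1+\delta_\alpha$ whenever it is nonzero. If $\xi_1(w)\xi_2(w)$ were positive, we would have
\[
|\xi_1(w)+\xi_2(w)|=|\xi_1(w)|+|\xi_2(w)|\geq2+\delta_1+\delta_2,
\]
contrary to Eq.~\eqref{eq:idle}. Thus every term on the left of Eq.~\eqref{eq:count} is at most zero. Some vertex has $\delta_1=\delta_2=0$, and its term is a product of odd numbers, hence strictly negative. The left side of Eq.~\eqref{eq:count} is therefore negative, which is a contradiction.
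\end{proof}

The overlap assumption cannot be dropped, because Ref.~\cite{durazo} exhibits two-block codes with odd weights and depth $\Delta$. Theorem~\ref{thm:lower} gives a necessary condition for such examples: some pair of checks must share at least four qubits, so that violations of the square rule can cancel in Eq.~\eqref{eq:valid}.

\section{Results}\label{sec:results}

\subsection{Exact minimum depths}

For biregular factors with small column weight, the two theorems leave no case undecided.

\begin{corollary}\label{cor:class}
Consider a product code with simple overlaps, such as an HGP code or a QLP code with monomial or zero entries. Let $G_\alpha$ be $(a_\alpha,\Delta_\alpha)$-regular with $1\leq a_\alpha\leq\min\{4,\Delta_\alpha\}$. Then $d_c^*=\Delta+1$ if both pairs $(a_\alpha,\Delta_\alpha)$ belong to
\[
\{(1,1),\ (2,3),\ (3,3),\ (4,5)\},
\]
and $d_c^*=\Delta$ otherwise.
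\end{corollary}

\begin{proof}
If some $\Delta_\alpha$ is even, Eq.~\eqref{eq:sandwich} applies. Explicitly, give the edges of the other factor the middle layers according to one proper coloring, and mirror the even factor around them as in the last line of Eq.~\eqref{eq:product}. Now let both degrees be odd. The listed pairs are exactly those with $a_\alpha\geq\Delta_\alpha-1$, so Theorem~\ref{thm:lower} applies when both factors are listed. An unlisted factor has $(a_\alpha,\Delta_\alpha)=(1,3)$, or $\Delta_\alpha=5$ and $a_\alpha\leq3$, or $\Delta_\alpha\geq7$ and $a_\alpha\leq4$. Each of these satisfies Theorem~\ref{thm:upper}(i).
\end{proof}

By Sec.~\ref{sec:bpc}, every weight-six BPC code has $d_c^*=7$. The same holds for any bivariate bicycle code whose two trinomials have nine distinct products of terms. This includes the codes with $n=72$, $90$, $108$, $144$, and $288$ in Ref.~\cite{bravyi}. Their periods are multiples of 3, and reducing the exponents modulo 3 turns their trinomials into $1+y+y^2$ and $1+x+x^2$. For these codes, Theorem~\ref{thm:lower} replaces the solver-based exclusion of depth 6~\cite{zhang} by a proof that does not depend on the code size.

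Table~\ref{tab:depth} compares the depths. The value 8 for the HGP codes and the upper bounds 7 and 11 in the last two columns already follow from Ref.~\cite{nguyen}. The new statements are the circuits of depth 10 and 14 and the lower bounds 7 and 11.

\begin{table}[ht]
\centering
\caption{\label{tab:depth} Syndrome extraction depths. Columns are labeled by the degrees of the factors or the size of the monomial base matrices. The row for Ref.~\cite{nguyen} evaluates Eq.~\eqref{eq:sandwich}. A dash marks a family not studied in Ref.~\cite{kang}.}
\medskip
\small
\begin{tabular}{l|c|c|c|c|c}
 & HGP $(3,4)$ & QLP $3\times5$ & QLP $3\times7$ & BPC & QLP $4\times5$\\
\hline
Degree bound $\Delta$ & 8 & 10 & 14 & 6 & 10\\
\hline
M. Kang et al.~\cite{kang} & 8 or 12 & 12 & -- & 8 & --\\
\hline
M. T. P. Nguyen et al.~\cite{nguyen} & 8 & 11 & 15 & 7 & 11\\
\hline
\textbf{This work} (exact $d_c^*$) & 8 & \textbf{10} & \textbf{14} & \textbf{7} & \textbf{11}
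\end{tabular}
\end{table}

\subsection{A depth-10 circuit for the QLP codes}

We apply the construction of Sec.~\ref{sec:circuits} to $G_1=G_2=K_{3,5}$ and renumber the layers from 1 to 10. Let $c_\alpha^i$ $(i\in[3])$ and $v_\alpha^j$ $(j\in[5])$ be the nodes of $G_\alpha$. The horizontal gates of type $(c_1^iv_1^j,w_2)$ take the layer in row $i$ and column $j$ of $h_C$ if $w_2$ is a check node, and of $h_V$ if $w_2$ is a bit node:
\begin{equation}
h_C=\begin{pmatrix}
6&8&\mathbf3&7&\mathbf4\\
\mathbf4&6&7&8&\mathbf3\\
8&\mathbf4&\mathbf5&\mathbf3&7
\end{pmatrix},\qquad
h_V=\begin{pmatrix}
\mathbf6&\mathbf4&7&\mathbf3&8\\
8&\mathbf6&\mathbf3&\mathbf4&7\\
\mathbf4&8&5&7&\mathbf3
\end{pmatrix}.
\end{equation}
The vertical gates of type $(w_1,c_2^iv_2^j)$ take the layers
\begin{equation}
\begin{array}{c|ccccc}
(j-i)\bmod5&0&1&2&3&4\\ \hline
w_1\in C_1&\tau(w_1)&1&2&9&10\\
w_1\in V_1&\tau(w_1)&10&9&2&1
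\end{array}
\end{equation}
where $\tau=(5,5,6)$ on $c_1^1,c_1^2,c_1^3$ and $\tau=(7,7,4,6,6)$ on $v_1^1,\dots,v_1^5$.

This schedule can be verified by inspection. Each row and each column of either matrix has distinct entries and avoids the value of $\tau$ at its node, which gives properness and (L1). The bold entries are those below $\tau(c_1^i)$ in $h_C$ and those below $\tau(v_1^j)$ in $h_V$. They occupy complementary positions, which is (L2).

The schedule applies to every lift, including the codes with $n=544$, $714$, and $1020$ studied in Ref.~\cite{kang}. A round involves $64l$ qubits and $240l$ CNOT gates, so its CNOT layers contain $(64d_c-480)l$ idle locations. This number is $288l$ at depth 12, $224l$ at depth 11, and $160l$ at depth 10.

\section{Conclusion and Outlook}\label{sec:outlook}

We have shown that, for products of two odd-degree factors, the need for an extra CNOT layer depends on the difference between row and column weights. A sufficient difference in one factor allows depth $\Delta$. A difference of at most one in both factors forces depth $\Delta+1$ when the overlaps are simple. The minimum depth is now known for all three code families simulated in Ref.~\cite{kang}. Several questions remain.

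First, the classification is incomplete for column weights above four. The smallest biregular factor covered by neither theorem is $(5,7)$-regular. For protographs without parallel edges and with design rate $1-a/\Delta_1\geq\rho>0$, Theorem~\ref{thm:upper}(ii) applies once $\Delta_1\geq36/\rho^2$, so only finitely many degree pairs $(a,\Delta_1)$ are left open for each $\rho$.

Second, our results concern depth, and we have not simulated logical failure rates. The gate order does not reduce the circuit distance of HGP codes~\cite{manes}, but hook errors can do so for lifted codes. The matching, the splitting, and the colorings in Sec.~\ref{sec:circuits} leave many choices, which could be searched for favorable hook errors at no cost in depth.

Finally, optimality here refers to a single round with fixed checks and one gate per Tanner edge. Circuits that overlap successive rounds~\cite{strikis,aydin} or measure other generating sets~\cite{chu} lie outside this model. It would be useful to know whether Eq.~\eqref{eq:count} has an analogue for them.

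\appendix

\section{Protographs of large degree}\label{app:large}

Here we prove Theorem~\ref{thm:upper}(ii). The construction in Sec.~\ref{sec:circuits} displaces one time $\tau(v)$ for each edge of $M$. Replacing the matching by a union of stars lets one displaced time serve many edges.

\begin{lemma}\label{lem:stars}
Let $G$ have sides $A$ and $B$, with all degrees in $A$ equal to $2r+1$ and all degrees in $B$ at most $a$. Put $g=2r+1-a$, and let $\kappa\geq1$ be an integer with $2\kappa+1\leq g$ and $2\kappa\leq a$. Suppose there is a set $S\subseteq B$ such that every $u\in A$ has at least $a/\kappa$ and at most $g$ edges to $S$. Then $G$ has a ladder schedule on $T_{r+1}$.
\end{lemma}

\begin{proof}
At each $u\in A$, select $m=\lceil a/\kappa\rceil$ edges to $S$. Split the selected edges into $m$ classes by Lemma~\ref{lem:balanced}, and let $M$ be one class. Each node of $A$ meets exactly one edge of $M$, and each node of $S$ meets at most $\lceil a/m\rceil\leq\kappa$.

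Each $u\in A$ also has at least $2r+1-g=a$ edges to $B\setminus S$. Select exactly $a$ of them. K\H{o}nig's theorem splits these edges into $a$ matchings, each of which covers $A$. Take $2\kappa$ of the matchings and call them $P_1,\dots,P_\kappa,N_1,\dots,N_\kappa$.

The edges outside $M$ and these $2\kappa$ matchings have degree $2(r-\kappa)$ on $A$ and at most $a\leq2(r-\kappa)$ on $B$. By Lemma~\ref{lem:extend}(a), it suffices to schedule $M$ and the $2\kappa$ matchings on $T_{\kappa+1}$.

Set $\tau=\kappa+1$ on $S$ and $\tau=-1$ elsewhere. The graph $M\cup P_1\cup\dots\cup P_{\kappa-1}$ has maximum degree at most $\kappa$, so let $h_A$ color it properly with $1,\dots,\kappa$. Set $h_A=\kappa+1$ on $P_\kappa$ and $h_A=-(j+1)$ on $N_j$. Define $h_B$ in the same way with $P$ and $N$ exchanged. Both colorings are proper.

No edge has time $-1$, and nodes of $S$ meet only edges of $M$, whose times lie in $[\kappa]$. This proves (L1). An edge $e=uv\in M$ has $h_A(e)>\tau(u)$ and $h_B(e)<\tau(v)$. Every other edge has $\tau=-1$ at both ends, one positive time, and one time at most $-2$. This proves (L2).
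\end{proof}

To find $S$, we use two standard results. The Chernoff bounds~\cite{mitzenmacher} state that a binomial variable $Y$ with mean $\mu$ satisfies $\Pr[Y\geq2\mu]\leq\mathrm e^{-\mu/3}$ and $\Pr[Y\leq(1-\delta)\mu]\leq\mathrm e^{-\delta^2\mu/2}$ for $0<\delta<1$. The Lov\'asz local lemma~\cite{alon} concerns finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D$ of the others. It states that if $\mathrm e\,p\,(D+1)\leq1$, then with positive probability none of them occurs.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(ii)]
Let $B$ be the side of $G_1$ with degrees at most $a$, and put $g=\Delta_1-a\geq6\sqrt{\Delta_1}$. If $a\leq(\Delta_1+1)/2$, case (i) applies. Otherwise $g<\Delta_1/2<a$, which implies $\Delta_1>144$ and $g>72$. By adding nodes of degree one to $B$, we may assume that every node of the other side $A$ has degree $\Delta_1$.

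Let $\kappa=\lfloor(g-1)/2\rfloor$. Then $2\kappa+1\leq g<a$ and $\kappa\geq g/3$, so
\[
\frac a\kappa\leq\frac{3\Delta_1}{g}\leq\frac g{12}.
\]
Place each node of $B$ in $S$ independently with probability $g/(2\Delta_1)$. Since there are no parallel edges, the number $Y_u$ of edges from $u\in A$ to $S$ is binomial with mean $\mu=g/2$. The Chernoff bounds with $\delta=5/6$ give
\[
\Pr\bigl[Y_u\geq g\ \text{ or }\ Y_u\leq g/12\bigr]\leq \mathrm e^{-\mu/3}+\mathrm e^{-25\mu/72}\leq2\mathrm e^{-g/6}\leq2\mathrm e^{-\sqrt{\Delta_1}} .
\]
This event is mutually independent of the events at all nodes that share no neighbor with $u$, so we may take $D+1=\Delta_1^2$. The function $2\mathrm e\,\Delta_1^2\,\mathrm e^{-\sqrt{\Delta_1}}$ is less than $0.7$ at $\Delta_1=144$ and decreases for $\Delta_1>16$. The local lemma therefore gives a set $S$ with $a/\kappa\leq Y_u\leq g$ for every $u\in A$. Lemmas~\ref{lem:stars} and~\ref{lem:extend}(b) complete the proof.
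\end{proof}

\end{document}
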